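\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{A short proof of the Roth-type theorems for $K_{s,t}$-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jing, Pohoata and Xu proved that a $K_{s,t}$-free subset of $[N]$ avoiding a
translation-invariant equation in five or more variables has size
$O(N^{1-1/s}\exp(-c(\log\log N)^{1/7}))$. We give a short proof in which their dense model is
replaced by a union of about $N^{1/s}$ translates of the set.

The proof finds solutions in distinct variables and is uniform in $t$. It also gives their
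polylogarithmic saving in $\F_q^n$, for every prime power $q$.
\end{abstract}
\maketitle

\section{Introduction}

Let $2\le s\le t$ be integers. A subset $A$ of an abelian group is \emph{$K_{s,t}$-free} if there
are no sets $X$ and $Y$ with $|X|=s$, $|Y|=t$ and $X+Y\subseteq A$. The notion goes back to
Erd\H{o}s and Harzheim~\cite{EH}, and in the integers the case $s=t=2$ is that of Sidon sets. By the
argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}, a $K_{s,t}$-free subset of
$[N]=\{1,\dots,N\}$ has $O_s(t^{1/s}N^{1-1/s})$ elements. This note concerns the further saving
that is available when $A$ also avoids an equation
\begin{equation}\label{eq:main}
a_1x_1+\dots+a_kx_k=0,\qquad\text{where } a_1+\dots+a_k=0 .
\end{equation}

\subsection*{Our results}
We give a short proof of the main theorem of Jing, Pohoata and Xu~\cite[Theorem~1.1]{JPX}, in the
following slightly stronger form.

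\begin{theorem}\label{thm:Z}
Let $k\ge5$, and let $a_1,\dots,a_k$ be nonzero integers with sum zero. Let $N\ge3$ and
$2\le s\le t\le N$. If $A\subseteq[N]$ is $K_{s,t}$-free and contains no solution of
\eqref{eq:main} with $x_1,\dots,x_k$ pairwise distinct, then
\[
|A|\ll_{s,a_1,\dots,a_k} t^{1/s}N^{1-1/s}\exp\bigl(-c(\log\log N)^{1/7}\bigr),
\]
where $c>0$ depends only on $a_1,\dots,a_k$.
\end{theorem}

In~\cite{JPX} the parameter $t$ is fixed, so the condition $t\le N$ loses nothing. The constants
there, including $c$, depend on $s$ and $t$, and the proof is written for sets all of whose
solutions satisfy $x_1=\dots=x_k$.

For Sidon sets, the bound $o(N^{1/2})$ is due to Conlon, Fox, Sudakov and Zhao~\cite{CFSZ}, who
used sparse graph regularity. Prendiville~\cite{Pre} made it quantitative by Fourier-analytic
transference, adapting work of Green~\cite{Gre} and of Helfgott and de Roton~\cite{HR} on the primes.
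Ko\'sciuszko~\cite{Kos} improved Prendiville's bound by proving a better count of solutions in dense
sets. Jing, Pohoata and Xu extended the method to all $s$ and $t$ by means of a dense model bounded
in $L^s$, following Naslund~\cite{Nas}. See Tung~\cite{Tung} for later developments and for a
reference to related work of Pascadi.

Like the proof in~\cite{JPX}, ours ends with an application of Ko\'sciuszko's theorem on dense sets.
What we simplify is the passage from sparse sets to dense ones, which is proved here in full.

\subsection*{Finite-field analogue}
The same passage gives the second theorem of~\cite{JPX}, which is stated there for odd $q$ and
fixed $t$.

\begin{theorem}\label{thm:F}
Let $q$ be a prime power, let $k\ge5$, and let $a_1,\dots,a_k\in\F_q^\times$ have sum zero. Let
$N=q^n$ and $2\le s\le t\le N$. If $A\subseteq\F_q^n$ is $K_{s,t}$-free and contains no solution of
\eqref{eq:main} with $x_1,\dots,x_k$ pairwise distinct, then
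\[
|A|\ll_{q,k,s} t^{1/s}N^{1-1/s}(\log N)^{-c},
\]
where $c>0$ depends only on $q$ and $k$.
\end{theorem}

\subsection*{Proof ideas}
Think of $t$ as fixed and of $|A|$ as comparable to $N^{1-1/s}$. We apply the dense theorem directly
to a sumset $A+B$, where $|B|\asymp N^{1/s}$.

\medskip
\noindent{\bf (1) Every such sumset is dense.}
Any $s$ translates of $A$ have fewer than $t$ points in common. Double counting then gives
$|A+B|\gg N$, whatever the set $B$ is. The same count with $B=A$ bounds the fourth moment of
$\widehat{\one_A}$.

\medskip
\noindent{\bf (2) Some such sumset has few solutions.}
Let $R(y)$ count the solutions of $\sum a_ix_i=y$ in $A$. Then $A+B$ contains at most
$\sum_{b\in B^k}R(-\sum a_ib_i)$ solutions of \eqref{eq:main}. Since $k>4$, the fourth moment bound
shows that $R$ is uniformly close to a short trigonometric polynomial. The pigeonhole principle
therefore provides a set $B$ for which every term of the sum is close to $R(0)$, and $R(0)$ is
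negligible by hypothesis.

\medskip
The proofs in~\cite{Pre,JPX} average $\one_A$ over a whole Bohr set, and must then work with an
unbounded weight. We take only enough translates to make $|A||B|\asymp N$. At this size the trivial
inequality $\one_{A+B}\le\one_A*\one_B$ suffices to transfer the count. This removes the dense model
lemma, the weighted form of the dense theorem, and the telescoping argument with its majorant.
One double count replaces the five lemmas on higher energies in~\cite[Section~2]{JPX}, and working
in a finite group removes the large sieve and the separate treatment of $\F_q^n$.

The individual tools are known. Step (1) is the K\H{o}v\'ari--S\'os--Tur\'an count, and for Sidon
sets the sumset bound goes back to Ruzsa~\cite{Ruz}. The almost-periodicity in step (2) is
Bogolyubov's argument~\cite{Bog}, with the fourth moment in place of Parseval's identity as
in~\cite{Pre}. Tung~\cite{Tung}, following Liu, Wu, Yang and Zhang~\cite{LWYZ}, compares $R(y)$ with
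$R(0)$ in this way when applying Prendiville's theorem to chromatic thresholds. He also applies a
dense theorem to the $h$-fold sumset of a $B_h$ set, for equations of a special shape. The idea of
enlarging a set by a few translates without creating many solutions appears, for dense sets, in
Croot and Sisask's proof of Roth's theorem~\cite{CS}.

\subsection*{Notation}
In Sections~\ref{sec:sumsets}--\ref{sec:counting}, $G$ is a vector space with $N$ elements over a
finite field $\F$. We assume that $k\ge5$, that $a_1,\dots,a_k\in\F^\times$ have sum zero, and that
$2\le s\le t\le N$. The constants implied by $\ll$, $\gg$ and $O(\cdot)$, and the meaning of
``$N$ is large'', depend only on $k$ and $s$ unless we say otherwise. Put
\[
L=(N/t)^{1/s},\qquad M=t^{1/s}N^{1-1/s},
\qquad\text{so that}\qquad LM=N,\quad 1\le L\le\sqrt N\le M .
\]
In these sections $A\subseteq G$ is a nonempty $K_{s,t}$-free set, and $\delta=|A|/M$. We write
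$T(D)$ for the number of solutions of \eqref{eq:main} in $D^k$, and
\[
R(y)=\#\{(x_1,\dots,x_k)\in A^k: a_1x_1+\dots+a_kx_k=y\},\qquad\text{so that } R(0)=T(A).
\]
For a character $\gamma\in\widehat G$, let
$\widehat{\one_A}(\gamma)=\sum_{x\in A}\overline{\gamma(x)}$. For $a\in\F^\times$, let $a\gamma$ be
the character $x\mapsto\gamma(ax)$. The map $\gamma\mapsto a\gamma$ permutes $\widehat G$.

\section{$K_{s,t}$-free sets and their sumsets}\label{sec:sumsets}

For $B\subseteq G$, put $r_B(x)=\#\{b\in B:x-b\in A\}$. The next lemma is our only use of
$K_{s,t}$-freeness.

\begin{lemma}\label{lem:KST}
For every $B\subseteq G$ we have $\sum_{x\in G} r_B(x)^2\ll N(1+|B|^2/L^2)$.
\end{lemma}

\begin{proof}
Let $S\subseteq B$ have $s$ elements. The set $Y=\{x:x-S\subseteq A\}$ satisfies
$(-S)+Y\subseteq A$, so $|Y|<t$. Summing over $S$ gives
\[
\sum_{x\in G}\binom{r_B(x)}{s}\le t|B|^s=N(|B|/L)^s .
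\]
Every integer $r\ge0$ satisfies $r^s\le s^s\bigl(1+\binom rs\bigr)$. By H\"older's inequality,
\[
\frac1N\sum_{x}r_B(x)^2\le\Bigl(\frac1N\sum_x r_B(x)^s\Bigr)^{2/s}
\ll\bigl(1+(|B|/L)^s\bigr)^{2/s}\le 1+|B|^2/L^2. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:sumset}
Every $B\subseteq G$ of size $\lceil L\rceil$ satisfies $|A+B|\gg\delta^2N$. Moreover,
$|A|\ll M$ and
\begin{equation}\label{eq:fourth}
\sum_{\gamma\in\widehat G}|\widehat{\one_A}(\gamma)|^4\ll M^4 .
\end{equation}
\end{corollary}

\begin{proof}
The function $r_B$ is supported on $A+B$ and has sum $|A||B|\ge\delta N$. Since $|B|\le2L$, the
Cauchy--Schwarz inequality and Lemma~\ref{lem:KST} give
\[
(\delta N)^2\le|A+B|\sum_x r_B(x)^2\ll|A+B|\,N .
\]
This is the first claim. As $|A+B|\le N$, it implies $\delta\ll1$, which is the second. Finally, by
Parseval's identity and Lemma~\ref{lem:KST} with $B=A$, the sum in \eqref{eq:fourth} equals
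\[
N\sum_x r_A(x)^2\ll N^2(1+M^2/L^2)=N^2+M^4\le2M^4. \qedhere
\]
\end{proof}

\section{Choosing the translates}\label{sec:translates}

\begin{lemma}\label{lem:translates}
If $N$ is large, then there is a set $B\subseteq G$ of size $\lceil L\rceil$ such that
\[
T(A+B)\ll L^k\,T(A)+N^{k-1}(\log N)^{-1/5}.
\]
\end{lemma}

\begin{proof}
By Fourier inversion,
\begin{equation}\label{eq:inversion}
R(y)=\frac{M^k}{N}\sum_{\gamma\in\widehat G}w(\gamma)\gamma(y),
\qquad\text{where}\quad
w(\gamma)=\prod_{i=1}^k\frac{\widehat{\one_A}(a_i\gamma)}{M}.
\end{equation}
The AM--GM inequality gives
$|w(\gamma)|^{4/k}\le\frac1k\sum_i|\widehat{\one_A}(a_i\gamma)/M|^4$, so
$\sum_\gamma|w(\gamma)|^{4/k}\ll1$ by \eqref{eq:fourth}. In particular $w$ is bounded. Since
$k\ge5$, it follows that
\[
\sum_\gamma|w(\gamma)|^{4/5}\ll1\qquad\text{and}\qquad\sum_\gamma|w(\gamma)|\ll1 .
\]
Let $m=\lceil(\log N)^{1/5}\rceil$ and $\Gamma=\{\gamma:|w(\gamma)|\ge m^{-5}\}$. The first of these
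two bounds gives
\[
|\Gamma|\ll m^4\qquad\text{and}\qquad\sum_{\gamma\notin\Gamma}|w(\gamma)|\ll\frac1m .
\]

Cut the unit circle into $m$ equal arcs. Colour each $x\in G$ by recording which arc contains
$\gamma(a_ix)$, for every $\gamma\in\Gamma$ and $1\le i\le k$. As $N$ is large, the number of colours
is at most
\[
m^{k|\Gamma|}=\exp\bigl(O(m^4\log m)\bigr)\le\sqrt N .
\]
Some colour class therefore has at least $\sqrt N\ge L$ elements. Let $B$ consist of any
$\lceil L\rceil$ of them.

Take $b_1,\dots,b_k\in B$ and put $y=-\sum_i a_ib_i$. The coefficients sum to zero, so
$y=\sum_i(a_ib_1-a_ib_i)$. For $\gamma\in\Gamma$, the points $\gamma(a_ib_1)$ and $\gamma(a_ib_i)$
lie in the same arc for each $i$, and hence $|\gamma(y)-1|\le2\pi k/m$. By \eqref{eq:inversion},
\[
|R(y)-R(0)|\le\frac{M^k}{N}\Bigl(\frac{2\pi k}{m}\sum_{\gamma\in\Gamma}|w(\gamma)|
+2\sum_{\gamma\notin\Gamma}|w(\gamma)|\Bigr)\ll\frac{M^k}{Nm}.
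\]
Every solution of \eqref{eq:main} in $A+B$ can be written as $(x_1+b_1,\dots,x_k+b_k)$ with
$x_i\in A$, $b_i\in B$ and $\sum_i a_ix_i=-\sum_i a_ib_i$. Thus
\[
T(A+B)\le\sum_{b_1,\dots,b_k\in B}R\Bigl(-\sum_i a_ib_i\Bigr)
\ll L^k\Bigl(R(0)+\frac{M^k}{Nm}\Bigr)=L^k\,T(A)+\frac{N^{k-1}}{m}. \qedhere
\]
\end{proof}

\section{Counting lemmas}\label{sec:counting}

We bound the solutions with a repeated variable as Prendiville does for Sidon sets
in~\cite[Section~6]{Pre}.

\begin{lemma}\label{lem:repeated}
The number of solutions of \eqref{eq:main} in $A^k$ with two equal coordinates is
$O(M^kN^{-5/4})$.
\end{lemma}

\begin{proof}
There are $\binom k2$ pairs of coordinates, so after relabelling it is enough to count the solutions
with $x_4=x_5$. There are $|A|^{k-4}\ll M^{k-4}$ choices of $x_4,\dots,x_k$, and each of them fixes
the value of $a_1x_1+a_2x_2+a_3x_3$. By Fourier inversion, H\"older's inequality and
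\eqref{eq:fourth}, the number of triples in $A^3$ giving a fixed value is at most
\[
\frac1N\sum_\gamma\prod_{i=1}^3|\widehat{\one_A}(a_i\gamma)|
\le\Bigl(\frac1N\sum_\gamma|\widehat{\one_A}(\gamma)|^4\Bigr)^{3/4}\ll M^3N^{-3/4}.
\]
The total is $O(M^{k-1}N^{-3/4})$, which suffices because $M\ge\sqrt N$.
\end{proof}

This completes the passage from sparse sets to dense ones.

\begin{corollary}\label{cor:dense}
Suppose that $N$ is large and that $A$ contains no solution of \eqref{eq:main} in pairwise distinct
variables. Then there is a set $D\subseteq G$ with
\[
|D|\gg\delta^2N\qquad\text{and}\qquad T(D)\ll N^{k-1}(\log N)^{-1/5}.
\]
\end{corollary}

\begin{proof}
Take $D=A+B$, with $B$ from Lemma~\ref{lem:translates}. Corollary~\ref{cor:sumset} gives the first
bound. The second holds because $L^k\,T(A)\ll N^{k-5/4}$ by Lemma~\ref{lem:repeated}.
\end{proof}

\section{Proof of Theorem~\ref{thm:Z}}

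We use the same theorem on dense sets as~\cite{JPX}.

\begin{theorem}[Ko\'sciuszko~\cite{Kos}]\label{thm:Kos}
Let $k\ge4$, and let $a_1,\dots,a_k$ be nonzero integers with sum zero. There is a constant
$C=C(a_1,\dots,a_k)>0$ such that every $D\subseteq[N]$ of size $\alpha N>0$ contains at least
$\exp(-C\log^7(2/\alpha))N^{k-1}$ solutions $(x_1,\dots,x_k)\in D^k$ of \eqref{eq:main}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Constants may now depend on the $a_i$ as well, and we may assume that $N$ is large and $A$ is
nonempty. Put $h=\sum_i|a_i|$, choose a prime $p$ with $hN<p\le2hN$, and regard $A$ as a subset of
$\F_p$. The $a_i$ are nonzero modulo $p$. Since $|\sum_i a_ix_i|<p$ on $A^k$, reduction modulo $p$
creates no new solutions in $A$.

The set $A$ also remains $K_{s,t}$-free. Indeed, suppose that $z_{ij}\in A$ and
$z_{ij}\equiv u_i+v_j\pmod p$, for distinct residues $u_1,\dots,u_s$ and distinct residues
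$v_1,\dots,v_t$. Then $z_{ij}\equiv z_{i1}+(z_{1j}-z_{11})\pmod p$. The two sides differ by less
than $2N<p$, so they are equal. Hence $A$ contains the sum of the $s$-element set $\{z_{i1}\}$ and
the $t$-element set $\{z_{1j}-z_{11}\}$ in $\Z$, a contradiction.

Write $|A|=\delta t^{1/s}p^{1-1/s}$ and apply Corollary~\ref{cor:dense} with $G=\F_p$. It gives a
set $D$ of density $\alpha\gg\delta^2$, which we identify with a subset of $[p]$. An integer
solution in $D$ is also a solution modulo $p$, so Theorem~\ref{thm:Kos} gives
\[
\exp\bigl(-C\log^7(2/\alpha)\bigr)\le\frac{T(D)}{p^{k-1}}\ll(\log N)^{-1/5}.
\]
As $N$ is large, $C\log^7(2/\alpha)\ge\frac16\log\log N$. Therefore
\[
\delta\ll\alpha^{1/2}\ll\exp\bigl(-c(\log\log N)^{1/7}\bigr),\qquad c=\tfrac12(6C)^{-1/7}.
\]
Since $p\ll N$, the theorem follows.
\end{proof}

\section{The finite-field analogue}

Only the dense input changes. As in~\cite{JPX}, it is the following removal lemma.

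\begin{theorem}[Fox--Lov\'asz--Sauermann~\cite{FLS}]\label{thm:FLS}
For each prime $p$ and each $k\ge3$ there is $C=C(p,k)>0$ with the following property. Let $N=p^d$,
$0<\varepsilon<1$ and $X_1,\dots,X_k\subseteq\F_p^d$. If fewer than $\varepsilon^CN^{k-1}$ tuples in
$X_1\times\dots\times X_k$ have sum zero, then all such tuples can be destroyed by removing fewer
than $\varepsilon N$ elements from each $X_i$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Constants may now depend on $q$ as well, and we may assume that $N$ is large and $A$ is nonempty.
Write $|A|=\delta t^{1/s}N^{1-1/s}$. Let $D\subseteq\F_q^n$ be given by Corollary~\ref{cor:dense},
and let $\alpha\gg\delta^2$ be its density.

Put $X_i=\{a_ix:x\in D\}$. Exactly $T(D)$ tuples in $X_1\times\dots\times X_k$ have sum zero. Among
them are the $\alpha N$ tuples $(a_1x,\dots,a_kx)$ with $x\in D$, no two of which agree in any
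coordinate. These cannot all be destroyed by removing fewer than $\alpha N/k$ elements from each
$X_i$. We view $\F_q^n$ as a vector space over the prime field and apply Theorem~\ref{thm:FLS} with
$\varepsilon=\alpha/k$ to get
\[
(\alpha/k)^C\le\frac{T(D)}{N^{k-1}}\ll(\log N)^{-1/5}.
\]
Hence $\delta\ll\alpha^{1/2}\ll(\log N)^{-1/(10C)}$.
\end{proof}

\end{document}
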